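\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{url}
\usepackage{framed}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\decisionproblem}[3]{%
\begin{framed}\noindent\textsc{#1}\par\noindent
\textbf{Input:} #2\\ \textbf{Output:} #3\end{framed}}

\begin{document}
\begin{frontmatter}

\title{Short Proofs Separating the Parameters for Dense Temporal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Temporal cliquewidth, temporal modular-width and temporal neighbourhood
diversity can all be small on temporal graphs with many active edges. Enright,
Hand, Larios-Jones and Meeks proved that, unless $\mathrm{P}=\mathrm{NP}$, each
step along this list makes strictly more problems tractable. Most of their
argument concerns \textsc{Temporal Graph Burning}. We give a short,
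self-contained proof of their theorem. Hardness of burning follows from one
gadget and one counting argument, and holds already at temporal modular-width
two. Tractability follows from one induction, which also lowers the dependence
on the temporal neighbourhood diversity $k$ from $k\,k!\,2^k$ to $3^kk^2$. We
also reduce their reachability minimisation problem to a single integer
quadratic program.
\end{abstract}

\end{frontmatter}

\section{Introduction}

In a temporal graph each edge is available only at certain times. Problems on
such graphs are often hard even when the underlying graph is a star
\cite{AMSR,BM}, so a useful structural parameter has to take the times into
account. Enright, Hand, Larios-Jones and Meeks \cite{EHLM} introduced three
such parameters that are suited to dense graphs: \emph{temporal cliquewidth}
(TCW), \emph{temporal modular-width} (TMW) and \emph{temporal neighbourhood
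diversity} (TND). These have since been applied to domination \cite{EMM} and to
waiting problems \cite{KM}, and are surveyed by Meeks \cite{Meeks}.

The main result of \cite{EHLM} is that the three parameters form a strict
algorithmic hierarchy. We prove it in the following form, in which $n$ is the
number of vertices and $\Lambda$ the lifetime.

\begin{theorem}\label{thm:main}
For every $k\ge2$, TND at most $k$ implies TMW at most $k$, which implies TCW at
most $k$. Moreover:
\begin{enumerate}
\item[(a)] \textsc{StarExp(4)} is NP-hard at TCW at most $3$, but is in FPT
parameterised by TMW;
\item[(b)] \textsc{Temporal Graph Burning} is NP-hard at TMW $2$, even if each
edge is active only once;
\item[(c)] \textsc{Temporal Graph Burning} is solvable in time
$O(\Lambda n^3+3^kk^2n)$ at TND $k$.
\end{enumerate}
Hence, unless $\mathrm{P}=\mathrm{NP}$, strictly more problems are tractable for
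bounded TND than for bounded TMW, and for bounded TMW than for bounded TCW.
\end{theorem}

In \cite{EHLM}, part (b) is stated for an unspecified constant width, and the
running time in (c) is $O(\Lambda n^3k\,k!\,2^k)$. These two parts carry nearly
all of the difficulty. Hand's thesis \cite{Hand} also studies the burning
problem, and the recent survey \cite{Meeks} refers to \cite{EHLM} for both
results; we know of no shorter proofs. Ours differ as follows.
\begin{itemize}
\item The original reduction for (b) starts from a restricted form of
\textsc{SAT}, and controls the strategy timestep by timestep through four claims,
two of them inductive. We start from \textsc{Exact Cover by 3-Sets}, use one
clique per set, and compare two sums. From \cite{EHLM} we keep the use of edge
times as deadlines for a tight supply of fires, and an isolated vertex to absorb
the last fire. Forcing equality by comparing totals is a standard device in
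reductions for scheduling and number problems.
\item The original proof of (c) rearranges a strategy by means of five lemmas.
Its underlying insight, which we share, is that only the first fire in a class
of twins helps the fire to spread. We let the player pass, so that no move has
to be rescheduled and one lemma is enough. (Kammer and Meintrup \cite{KM} obtain
a running time of the same shape for a different problem.)
\end{itemize}
The inclusions and part (a) were already easy. Our arguments for them are
condensed from \cite{EHLM} and from Bumpus and Meeks \cite{BM}, and are included
for completeness. The only external facts used for Theorem~\ref{thm:main} are
the NP-hardness of \textsc{3-Colouring} and of \textsc{Exact Cover by 3-Sets}
\cite{GJ}.

After fixing notation, we separate TMW from TCW in Section~\ref{sec:tmw} and TND
from TMW in Section~\ref{sec:tnd}. The latter section ends with a short proof of
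the other substantial algorithmic result of \cite{EHLM}, on limiting
reachability, which is not needed for Theorem~\ref{thm:main}.

\subsection{Notation and definitions}

A \emph{temporal graph} $\mathcal G=(G,\lambda)$ is a graph $G=(V,E)$ in which
each edge $e$ has a finite non-empty set $\lambda(e)$ of positive integers, the
times at which it is \emph{active}. We put $\lambda(uv)=\emptyset$ for non-edges.
The largest time used is the \emph{lifetime} $\Lambda$. A \emph{time-edge} is a
pair $(e,t)$ with $t\in\lambda(e)$. A \emph{temporal} walk or path uses
time-edges with strictly increasing times. For $B\subseteq V$, we write $N_t[B]$
for $B$ together with all vertices joined to $B$ by an edge active at time $t$,
and we abbreviate $N_t[\{v\}]$ to $N_t[v]$.

\section{Separating Temporal Modular-width from Temporal Cliquewidth}
\label{sec:tmw}

We first recall the two more general parameters from \cite{EHLM}.

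\begin{definition}[Temporal Cliquewidth]
A temporal graph has \emph{TCW at most $k$} if it can be built from single
labelled vertices, with $k$ labels, by taking disjoint unions, renaming one label
to another, and joining all vertices of one label to all vertices of another at
a common set of times.
\end{definition}

\begin{definition}[Temporal Modular-width]
A set $M\subseteq V$ is a \emph{module} if $\lambda(uw)=\lambda(vw)$ for all
$u,v\in M$ and $w\notin M$. For $k\ge2$, a temporal graph has \emph{TMW at most
$k$} if it is a single vertex, or if $V$ can be partitioned into between $2$ and
$k$ modules, each inducing a temporal graph of TMW at most $k$.
\end{definition}

This is the definition by substitution in \cite{EHLM}, read from the top down.
Disjoint union and complete join at a set of times are the cases with two
modules.

\begin{prop}\label{prop:tcw}
If $\mathcal G$ has TMW at most $k$, then it has TCW at most $k$.
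\end{prop}
\begin{proof}
Build each module inductively with $k$ labels, rename all labels in the $i$th
module to $i$, and take the disjoint union. All pairs of vertices between two
given modules have the same set of times, so joins supply the remaining edges.
\end{proof}

\subsection{Star Exploration}

The following problem is due to Akrida et al.\ \cite{AMSR}.

\decisionproblem{StarExp($\tau$)}{A temporal star with at most $\tau$ times on
each edge.}{Does some temporal walk leave the centre, visit all leaves and return
to the centre?}

We identify the times of a leaf with those of its edge. A \emph{visit} to a leaf
is a closed interval between two distinct times of that leaf. The problem asks
for pairwise disjoint visits, one to each leaf.

\begin{prop}\label{prop:star}
\textsc{StarExp(4)} is NP-hard at TCW at most $3$. Given that the TMW is at most
$k$, \textsc{StarExp($\tau$)} is solvable in time $(k\tau)!\,(k\tau)^{O(1)}$.
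\end{prop}
\begin{proof}
Every temporal star has TCW at most $3$: label the centre $1$, and for each leaf
in turn create it with label $2$, join $1$ to $2$, and rename $2$ to $3$.

For hardness we follow \cite{BM}. Take a graph $H$ with vertices $1,\dots,N$ and
edges $e_1,\dots,e_m$. Put $L=2m+1$ and $I(v,c)=[(4v+c)L,(4v+c+1)L]$ for
$c\in\{0,1,2\}$. Create a leaf $v$ whose times are the four endpoints of the
intervals $I(v,\cdot)$. Create a leaf $(i,c)$ which has, for each end $v$ of
$e_i$, the two times $(4v+c)L+2i-1$ and $(4v+c)L+2i$ in the interior of $I(v,c)$.
Given a proper colouring $\chi$ of $H$, visit $v$ during $I(v,\chi(v))$, and visit
$(i,c)$ inside $I(v,c)$ for an end $v$ of $e_i$ with $\chi(v)\ne c$. These visits
are disjoint. Conversely, given disjoint visits, colour $v$ with some $c$ such
that its visit contains $I(v,c)$. If both ends of $e_i$ had colour $c$, then the
leaf $(i,c)$ would have no time left.

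For the algorithm, partition the star into between $2$ and $k$ modules. A leaf
outside the module of the centre is adjacent to that whole module, so the centre
is alone in it. Leaves in a common module therefore have the same times, and
fewer than $k\tau$ times occur in all. Each visit uses up two of them, so we
reject if there are more than $k\tau/2$ leaves. Otherwise we try every order of
the leaves, finishing each visit as early as possible. (If $k$ is unknown, use
the number of distinct times in place of $k\tau$.)
\end{proof}

\section{Separating Temporal Neighbourhood Diversity from Temporal Modular-width}
\label{sec:tnd}

We now come to the most restrictive of the three parameters.

\begin{definition}[Temporal Neighbourhood Diversity]
Vertices $u$ and $v$ are \emph{twins} if $\lambda(uw)=\lambda(vw)$ for all
$w\notin\{u,v\}$. A temporal graph has \emph{TND at most $k$} if $V$ can be
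partitioned into at most $k$ \emph{classes} of pairwise twins.
\end{definition}

Two vertices are twins exactly when exchanging them preserves $\lambda$. Being
twins is thus an equivalence relation, and testing all pairs finds its classes in
time $O(\Lambda n^3)$. It also follows that every permutation of $V$ mapping each
class to itself preserves $\lambda$. In particular, for $u\ne v$ the set
$\lambda(uv)$ depends only on the classes $X$ of $u$ and $Y$ of $v$. We denote it
by $\lambda(X,Y)$, with $\lambda(X,X)=\emptyset$ if $|X|=1$. Directly from the
definition,
\begin{equation}\label{eq:twin}
N_t[u]\subseteq N_t[v]\cup\{u\}\qquad\text{for all twins $u,v$ and all times $t$.}
\end{equation}

\begin{prop}\label{prop:tmw}
If $\mathcal G$ has TND at most $k$, where $k\ge2$, then it has TMW at most $k$.
\end{prop}
\begin{proof}
The classes are modules. So is every subset of a class, so each class can be
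split in two repeatedly until only single vertices remain.
\end{proof}

\subsection{Temporal Graph Burning}

Graph burning was introduced by Bonato et al.\ \cite{BJR}, and its temporal
version in \cite{EHLM}. A \emph{strategy} of length $h$ is a sequence of vertices
$s_0,\dots,s_h$, not necessarily distinct. In timestep $t$ the fire first spreads
along the active edges, and then a new fire is placed at $s_t$. The
\emph{burning sets} are therefore
\[
B_{-1}=\emptyset,\qquad B_t=N_t[B_{t-1}]\cup\{s_t\}.
\]
The strategy is \emph{successful} if $B_h=V$.

\decisionproblem{Temporal Graph Burning}{A temporal graph $\mathcal G$ and an
integer $h$.}{Does $\mathcal G$ have a successful strategy of length at most $h$?}

A successful strategy can be extended arbitrarily, so we consider only strategies
of length exactly $h$. For hardness we reduce from the following NP-complete
problem \cite[SP2]{GJ}.

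\decisionproblem{Exact Cover by 3-Sets}{A family of $m$ three-element subsets of
$\{1,\dots,3q\}$.}{Does the family contain $q$ pairwise disjoint sets?}

\begin{theorem}\label{thm:hard}
\textsc{Temporal Graph Burning} is NP-hard on temporal graphs of TMW $2$ in which
each edge is active only once.
\end{theorem}
\begin{proof}
We may assume $m>q$, as the other instances are trivial. Put $p=m-q$ and
$h=p+6q$. For each set $S$ in the family, take a clique on $12$ vertices with a
distinguished perfect matching. The six matching edges receive, one each, the
times
\[
p+u\quad\text{and}\quad h+1-u\qquad(u\in S),
\]
all of which lie in $\{p+1,\dots,h\}$. Every other edge of the clique is active
at time $p$. Let $\mathcal G$ be the disjoint union of these $m$ cliques and an
isolated vertex $z$. Each clique is the complete join, at time $p$, of six single
edges, so $\mathcal G$ has TMW $2$. Call the $p$ fires placed before timestep $p$
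\emph{early}, and the other $6q+1$ fires \emph{late}.

Suppose that $q$ of the sets are pairwise disjoint. Place one early fire in each
of the other $p$ cliques. At time $p$ it spreads to an end of every matching edge
of its clique, so these cliques burn completely by time $h$. The matching edges
of the $q$ chosen cliques use each of the times $p+1,\dots,h$ exactly once. Place
a fire on an end of each such edge one timestep before it is active, and place
the last fire on $z$. This strategy is successful.

Conversely, fix a successful strategy, and call a clique \emph{cold} if it
receives no early fire. At least $m-p=q$ cliques are cold. In a cold clique no
fire spreads at time $p$, so each of its six matching edges must receive a late
fire. As there are only $6q+1$ late fires, exactly $q$ cliques are cold. The
other $p$ cliques then use up the early fires, and $z$ takes a late one. Hence
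each of the $6q$ matching edges $e$ in the cold cliques receives exactly one
fire, say in timestep $f(e)$. This fire must cross $e$ at its time $t(e)$, so
\[
p+1\le f(e)+1\le t(e)\le h .
\]
The $6q$ numbers $f(e)+1$ are distinct, so they are exactly $p+1,\dots,h$, and
their sum is $3q(p+h+1)$. The numbers $t(e)$ have the same sum, because they form
$3q$ pairs with sum $p+h+1$. Thus $t(e)=f(e)+1$ for every $e$. In particular the
times $t(e)$ are distinct, so the $q$ sets belonging to the cold cliques are
pairwise disjoint.
\end{proof}

The instances constructed in \cite{EHLM} are forests, and we can have this
property too. In each clique choose a vertex $c$, and among the edges active at
time $p$ keep only five, joining $c$ to one end of each matching edge that avoids
$c$. If early fires are placed at the vertices $c$, the proof is unchanged. Every
component is now a tree on at most $12$ vertices, so the TMW is at most $12$.

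We turn to the algorithm. Fix a partition into $k$ classes of twins, and choose a
\emph{leader} in each class. A \emph{plan} is a sequence of $h+1$ moves, each of
which either places a fire at a leader or \emph{passes}. Its burning sets are
defined as for a strategy, with no fire added on a pass.

\begin{lemma}\label{lem:plan}
There is a successful strategy of length $h$ if and only if some plan passes at
least as many times as it leaves vertices unburnt.
\end{lemma}
\begin{proof}
Given such a plan, use its passes to place fires on the vertices it leaves
unburnt, and use any surplus passes arbitrarily. Extra fires never shrink the
burning sets, so the resulting strategy is successful.

Conversely, let $s_0,\dots,s_h$ be successful, with burning sets $B_t$. By
permuting vertices within classes, we may assume that the first fire placed in
any class is at its leader. Replace every move at a non-leader by a pass. Let
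$B'_t$ be the burning sets of this plan, and let $D_t$ be the set of non-leaders
among $s_0,\dots,s_t$. We show by induction that $B_t\subseteq B'_t\cup D_t$,
which is trivial for $t=-1$. The leader of each vertex of $D_{t-1}$ has already
received a fire, and so lies in $B'_{t-1}$. By \eqref{eq:twin}, then,
$N_t[D_{t-1}]\subseteq N_t[B'_{t-1}]\cup D_{t-1}$, and hence
\[
B_t\subseteq N_t[B'_{t-1}\cup D_{t-1}]\cup\{s_t\}
=N_t[B'_{t-1}]\cup D_{t-1}\cup\{s_t\}\subseteq B'_t\cup D_t .
\]
Since $B_h=V$, the plan leaves at most $|D_h|$ vertices unburnt, and it passes at
least $|D_h|$ times.
\end{proof}

\begin{theorem}\label{thm:fpt}
\textsc{Temporal Graph Burning} is solvable in time $O(\Lambda n^3+3^kk^2n)$ on
temporal graphs of TND $k$, and in time $O(\Lambda n^2+3^kk^2n)$ if the classes
are given.
\end{theorem}
\begin{proof}
We may assume $h<n$, since otherwise we can place a fire on every vertex. When
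the fire spreads to a new vertex, \eqref{eq:twin} shows that it reaches all twins
of that vertex in the same timestep. Each burning set of a plan therefore meets
each class in nothing, in the leader alone, or in the whole class. There are at
most $3^k$ sets $B$ of this form.

For $t=-1,0,\dots,h$ and each such $B$, we compute the largest number $P_t(B)$ of
passes with which a plan can arrive at burning set $B$ after timestep $t$
($-\infty$ if it cannot). We start from $P_{-1}(\emptyset)=0$. In timestep $t$, a
plan moves from $B$ either to $N_t[B]$, gaining one pass, or to
$N_t[B]\cup\{\ell\}$ for a leader $\ell$. By Lemma~\ref{lem:plan}, the answer is
yes if and only if $P_h(B)\ge n-|B|$ for some $B$.

Store $B$ as a word in $\{0,1,2\}^k$. Once the sets $\lambda(X,Y)$ have been
tabulated, in time $O(\Lambda n^2)$, the $k+1$ moves from each pair $(t,B)$ can be
computed in time $O(k^2)$. This gives the stated bounds.
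\end{proof}

Propositions~\ref{prop:tcw}--\ref{prop:tmw} and Theorems~\ref{thm:hard}
and~\ref{thm:fpt} together prove Theorem~\ref{thm:main}.

\subsection{Minimum Reachability Edge Deletion}

Enright et al.\ also show that the following problem is in FPT parameterised by
the TND $k$ together with the largest number $\tau$ of times on an edge. The
source counts as reaching itself.

\decisionproblem{SingMinReachDelete}{A temporal graph $\mathcal G$, a source
vertex $s$ and an integer $r\ge1$.}{The least number of time-edges whose deletion
leaves at most $r$ vertices reachable from $s$ by temporal paths.}

They group vertices by their exact arrival time after the deletion, guess which
groups are non-empty, test whether the guess can be realised, and solve an integer
quadratic program for each guess. We keep the grouping and the program, but treat
the times only as lower bounds, which makes guessing and testing unnecessary.

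Let $T$ consist of $0$, $\infty$ and all times at which some edge is active. A
\emph{labelling} is a map $a:V\to T$ with $a(s)=0$ that is finite on at most $r$
vertices. A time-edge $(uv,t)$ \emph{violates} $a$ if $t$ lies strictly between
$a(u)$ and $a(v)$.

\begin{lemma}\label{lem:label}
The answer to \textsc{SingMinReachDelete} is the least number of time-edges
violating a labelling.
\end{lemma}
\begin{proof}
Delete the time-edges violating a labelling $a$. If a remaining temporal path
from $s$ steps from $u$ to $v$ at time $t$, then $a(u)<t$ by induction along the
path, and so $a(v)\le t$. Thus only vertices with finite labels are reached.
Conversely, given a valid deletion, label each vertex with its earliest arrival
time from $s$, or with $\infty$ if it is not reached. If $(uv,t)$ remains and
$a(u)<t$, then $a(v)\le t$. Hence every violating time-edge has been deleted.
\end{proof}

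As in \cite{EHLM}, we use the following result.

\begin{theorem}[Lokshtanov \cite{Lok}]\label{thm:lok}
Let $Q$ and $A$ be integer matrices with entries of absolute value at most
$\alpha$, and let $b$ be an integer vector. If $x^{\mathsf T}Qx$ has a minimum over
$\{x\in\mathbb Z^d:Ax\le b\}$, then a minimiser can be found in time
$f(d,\alpha)L^{O(1)}$, where $f$ is computable and $L$ is the number of bits in
the input.
\end{theorem}

\begin{theorem}\label{thm:reach}
\textsc{SingMinReachDelete} is solvable in time $g(k,\tau)+O(\Lambda n^3)$ for a
computable function $g$. Given the class sizes, the class of $s$ and the sets
$\lambda(X,Y)$, it is solvable in time $g(k,\tau)\log^{O(1)}n$.
\end{theorem}
\begin{proof}
We have $|T|\le k^2\tau+2$. Move $s$ into a class of its own, and let $x_{X,i}$ be
the number of vertices of class $X$ with label $i\in T$. The number of violating
time-edges is
\[
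\sum_{X,Y}\ \sum_{i<j}\ \bigl|\{t\in\lambda(X,Y):i<t<j\}\bigr|\;x_{X,i}\,x_{Y,j},
\]
where $(X,Y)$ runs over ordered pairs of classes, including those with $X=Y$. An
integer vector $x$ arises from a labelling exactly when
\[
x\ge0,\qquad x_{\{s\},0}=1,\qquad \sum_i x_{X,i}=|X|\ \text{ for all }X,\qquad
\sum_X\sum_{i\ne\infty}x_{X,i}\le r .
\]
This program is feasible and bounded. It has at most $(k+1)(k^2\tau+2)$ variables,
and its matrix entries are at most $\tau$ in absolute value. We may assume
$r\le n$, so Lemma~\ref{lem:label} and Theorem~\ref{thm:lok} give the second
bound. The first follows, with a larger $g$, by computing the classes and using
$g\log^cn\le g^2+\log^{2c}n$.
\end{proof}

The second bound is written in \cite{EHLM} with $\log r$ in place of $\log n$.
However, the programs there also contain the class sizes. Some dependence on
$\log n$ is unavoidable when bits are counted, since the answer can be $n-1$ with
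$r=\tau=k=1$.

\section{Conclusion and Open Questions}

We have reproved the strictness of the hierarchy of Enright et al., with hardness
of burning at the smallest possible temporal modular-width and with a
single-exponential algorithm for temporal neighbourhood diversity. Our hard
instances have components on $12$ vertices, and it would be interesting to know
the least component size for which burning is NP-hard. We have not settled the
question from \cite{EHLM} of whether \textsc{SingMinReachDelete} is in FPT
parameterised by TND alone. In our formulation, the obstacle is that both the
number of labels and the coefficients of the program grow with $\tau$.

\begin{thebibliography}{99}

\bibitem{AMSR} E.~C. Akrida, G.~B. Mertzios, P.~G. Spirakis, C.~Raptopoulos, The
temporal explorer who returns to the base, J. Comput. Syst. Sci. 120 (2021)
179--193.

\bibitem{BJR} A.~Bonato, J.~Janssen, E.~Roshanbin, Burning a graph as a model of
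social contagion, in: WAW 2014, LNCS 8882, 2014, pp.~13--22.

\bibitem{BM} B.~M. Bumpus, K.~Meeks, Edge exploration of temporal graphs,
Algorithmica 85 (2023) 688--716.

\bibitem{EHLM} J.~Enright, S.~D. Hand, L.~Larios-Jones, K.~Meeks, Structural
parameters for dense temporal graphs, in: MFCS 2024, LIPIcs 306, Article 52. Full
version: arXiv:2404.19453.

\bibitem{EMM} J.~Enright, K.~Meeks, E.~Moss, The parameterised complexity of
generalised temporal domination on temporal graphs with modular structure,
arXiv:2609.26366, 2026.

\bibitem{GJ} M.~R. Garey, D.~S. Johnson, Computers and Intractability: A Guide to
the Theory of NP-Completeness, W.~H. Freeman, 1979.

\bibitem{Hand} S.~Hand, Parameterised complexity of spreading problems on temporal
graphs, PhD thesis, University of Glasgow, 2025.

\bibitem{KM} F.~Kammer, J.~Meintrup, Buying time in temporal graphs,
arXiv:2612.11241, 2026.

\bibitem{Lok} D.~Lokshtanov, Parameterized integer quadratic programming:
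variables and coefficients, arXiv:1511.00310.

\bibitem{Meeks} K.~Meeks, Techniques for taming temporal graphs, in: Surveys in
Combinatorics 2026, Cambridge University Press, 2026. arXiv:2612.11340.

\end{thebibliography}
\end{document}
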